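# Dark solitons of infinite order in the multi-component Yajima–Oikawa systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-dark soliton solutions of the two-dimensional (2D) and one-dimensional (1D) multi-component Yajima–Oikawa (YO) systems as $N\to\infty$, for arbitrary phases and arbitrary signs of the nonlinearity. We find the exact maximal amplitude of the long wave and a necessary and sufficient condition for it to stay bounded. Solutions whose spectral parameters are bounded and stay away from the background wave numbers form a precompact family. When the parameters lie on analytic curves, we determine all limits of this family. They are exactly the solutions of a uniquely solvable Riemann–Hilbert problem built from positive measures. For the 1D system on a generic background, this describes every limit of dark solitons with bounded individual amplitudes.

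## 1. Introduction

The 2D multi-component YO system

$$
i(S^{(k)}_t+S^{(k)}_y)-S^{(k)}_{xx}+LS^{(k)}=0,\qquad L_t=2\sum_{k=1}^M\sigma_k\big(|S^{(k)}|^2\big)_x, \tag{1}
$$

with $k=1,\dots,M$ and $\sigma_k=\pm1$, models the resonance of $M$ short waves with a long wave [1]. Its $y$-independent reduction is the 1D system, which for $M=1$ goes back to [2]. Chen, Chen, Feng and Maruno [3] expressed the $N$-dark soliton solutions of both systems by $N\times N$ determinants, and examined two-soliton collisions and bound states. Mixed solitons and breathers were obtained later [4]. Algebro-geometric constructions had been given in [5, 6]. All of these solutions have finite order or finite genus.

For the KdV equation the limit $N\to\infty$ is well understood. Lundina proved compactness of the multi-solitons [7], and Marchenko parametrized all their limits by measures [8]. There are analogues for Jacobi and Dirac operators [9, 10]. Limits of particular sequences give the primitive solutions of KdV [11] and the dark soliton gases of the scalar nonlinear Schrödinger (NLS) equation [12]. Nabelek discussed the primitive construction in two dimensions and left the production of finite-gap solutions there as a problem [13].

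Marchenko's theory rests on the two Weyl functions of a second order ordinary differential operator. The spectral parameter of the 1D YO system covers the eigenvalue plane $M+2$ times, and the 2D system has no ordinary differential Lax operator. We know of no compactness theorem or description of the limits for either system.

In this paper we prove the following.

- The maximal amplitude over all phases is the value of an explicit linear program. It is comparable, uniformly in $N$, to the area of a union of discs. The closest earlier result is the half-disc bound of Sukhorukov and Akhmediev for coupled NLS solitons [14], which is one feasible point of the dual program.
- Dark multi-solitons are precompact, with no summability condition on the amplitudes and no condition on the phases.
- For parameters on analytic curves, the limits are exactly the solutions of Problem P below. This is our main result, Theorem 4.3. The solutions of [3] with parameters on such curves correspond to finitely supported measures.

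The idea behind the last result is to use Jacobi matrices and Marchenko's functions only as local models near each curve. They are matched to the global solution by a fixed point argument.

Sect. 2 treats amplitudes and Sect. 3 compactness. The 2D limits are classified in Sect. 4 and the 1D limits in Sect. 5. Sect. 6 concerns bound states. Two lemmas are proved in the appendices.

## 2. Amplitudes of the $N$-dark soliton solutions

### 2.1 Gram determinants and the wave function

Fix $\rho_k>0$ and real $\alpha_k,\beta_k$. With $^*$ denoting complex conjugation, put

$$
\zeta_k=\alpha_kx+\beta_ky-(\beta_k-\alpha_k^2)t+\zeta_{k0},\qquad V(z)=\sum_k\frac{\sigma_k\rho_k^2}{|z-i\alpha_k|^2},
$$

$$
\xi(z)=zx-iz^2y+(t-y)\sum_k\frac{\sigma_k\rho_k^2}{z-i\alpha_k}.
$$

Then $\xi(-z^*)=-\xi(z)^*$. Take distinct points $p_j=a_j+ib_j$ in $\mathbb H=\{\operatorname{Re}z>0\}$, and set

$$
v_j=e^{\xi(p_j)+\xi_{j0}},\qquad K_{ij}=\frac{v_iv_j^*}{p_i+p_j^*}.
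$$

The matrix $K$ is positive definite. (Already for $N=1$, the choice $a_1<0$ gives a singular solution.) By [3, Sect. 6], system (1) is solved by

$$
S^{(k)}=\rho_ke^{i\zeta_k}\frac{g_k}{f},\qquad L=-2(\log f)_{xx}, \tag{2}
$$

$$
f=\det(I+K),\qquad g_k=\det\Big(\delta_{ij}-\frac{p_i-i\alpha_k}{p_j^*+i\alpha_k}K_{ij}\Big).
$$

For $E\subset\mathbb H$, let $\mathcal D(E)$ be the set of these solutions with all $p_j\in E$. The order $N\ge0$ and the phases $\xi_{j0}\in\mathbb C$, $\zeta_{k0}\in\mathbb R$ are arbitrary.

Define $u=(I+K)^{-1}v$, $\nu_j=2a_j|u_j|^2$ and

$$
w(z)=1-\sum_j\frac{v_j^*u_j}{z+p_j^*}=1+\frac{w_1}{z}+\cdots,\qquad w^\#(z)=w(-z^*)^*,\qquad \psi=we^{\xi}.
$$

The following residue identities are of the kind used in [5].

**Lemma 2.1.** *With $\mu_j=|e^{\xi_{j0}}|^2$,*

$$
S^{(k)}=\rho_ke^{i\zeta_k}w(i\alpha_k),\qquad L=2\partial_xw_1, \tag{3}
$$

$$
\operatorname*{Res}_{z=-p_j^*}\psi=-\mu_j\psi(p_j), \tag{4}
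$$

$$
ww^\#=1+\sum_j\frac{\nu_j}{(z-p_j)(z+p_j^*)},\qquad L=-2\sum_j\nu_j. \tag{5}
$$

*Proof.* The matrix in $g_k$ is $I+K$ minus the rank one matrix with entries $v_iv_j^*/(p_j^*+i\alpha_k)$, so $g_k/f=w(i\alpha_k)$. For $P=\operatorname{diag}(p_j)$ we have $K_x=PK+KP^\dagger=vv^\dagger$. Hence $(\log f)_x=v^\dagger u=-w_1$, which proves (3).

The equation $(I+K)u=v$ says that $u_j=v_jw(p_j)$. This gives (4). It also shows that $ww^\#$ has residue $|u_j|^2$ at $p_j$ and $-|u_j|^2$ at $-p_j^*$, which is the first identity in (5). Finally, using $v=(I+K)u$,

$$
(v^\dagger u)_x=2\operatorname{Re}(u^\dagger Pv)-(v^\dagger u)^2=u^\dagger(P+P^\dagger)u.\qquad\square
$$

### 2.2 The exact range

On the imaginary axis, (5) reads

$$
|w(i\alpha)|^2=1-\sum_j\frac{\nu_j}{|p_j-i\alpha|^2}. \tag{6}
$$

So $|S^{(k)}|\le\rho_k$, and $\nu$ lies in the compact convex set

$$
\Delta=\Big\{\nu\in[0,\infty)^N:\ \sum_j\frac{\nu_j}{|p_j-i\alpha|^2}\le1\ \text{ for all }\alpha\in\mathbb R\Big\}.
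$$

Conversely, let $\nu\in\Delta$ have positive entries. The rational function on the right of the first identity in (5) is nonnegative on $i\mathbb R$. Its $2N$ zeros therefore form pairs $z_j,-z_j^*$, and it equals $ww^\#$ for

$$
w=\prod_j\frac{z+z_j^*}{z+p_j^*}=1-\sum_j\frac{d_j}{z+p_j^*}.
$$

Taking residues gives $d_j^*w(p_j)=\nu_j/(2a_j)>0$. Choose the phases so that $|v_j|^2=\nu_j/(2a_j|w(p_j)|^2)$. Then $u_j=v_jw(p_j)$ satisfies $v_j^*u_j=d_j$, $(I+K)u=v$ and $2a_j|u_j|^2=\nu_j$. Thus $\nu$ is attained.

Next let $\gamma=\max_\Delta\sum\nu_j$. For a finitely supported positive measure $m$ on $\mathbb R$, put

$$
P_m(z)=\int\frac{dm(\alpha)}{|z-i\alpha|^2}.
$$

If $P_m(p_j)\ge1$ for all $j$, then $\sum\nu_j\le\sum\nu_jP_m(p_j)\le m(\mathbb R)$ on $\Delta$.

Some such $m$ has mass $\gamma$. To see this, let $\mathcal K$ be the convex hull of $0$ and the vectors $(|p_j-i\alpha|^{-2})_j$, which is compact. If $(1,\dots,1)\notin\gamma\mathcal K-[0,\infty)^N$, separation gives $\nu\ge0$ with $\max_{e\in\mathcal K}\nu\cdot e=1$ and $\sum\nu_j>\gamma$. This contradicts the definition of $\gamma$. We have proved:

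**Theorem 2.2.** *Fix $p_1,\dots,p_N$ and a point $(x,y,t)$. As the phases vary, the closure of the range of $\nu$ is $\Delta$. In particular, the supremum of $-L$ is $2\gamma$, where*

$$
\gamma=\max_{\nu\in\Delta}\sum_j\nu_j=\min\{m(\mathbb R):\ P_m(p_j)\ge1\text{ for all }j\}.
$$

The choice $m=R^2\delta_\alpha$, with $R=\max_j|p_j-i\alpha|$, gives the half-disc bound $\gamma\le R^2$ of [14].

### 2.3 Bounds independent of $N$

Let $\gamma(E)$ be the supremum of $\gamma$ over finite subsets of $E$. Then $2\gamma(E)$ is the exact bound for $-L$ on $\mathcal D(E)$. Let $\mathcal A(E)$ be the area of the union of the discs $|z-p|<\operatorname{Re}p$, $p\in E$. This quantity was used in [15] to estimate half-plane capacity.

**Theorem 2.3.** *For $E_m=\{z\in\mathbb H:P_m(z)\ge1\}$ one has $\gamma(E_m)=m(\mathbb R)$. For every $E\subset\mathbb H$,*

$$
\frac{1}{4\pi}\mathcal A(E)\le\gamma(E)\le\frac5\pi\mathcal A(E).
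$$

*Thus $\mathcal D(E)$ is uniformly bounded if and only if $\mathcal A(E)<\infty$.*

*Proof.* Theorem 2.2 gives $\gamma(E_m)\le m(\mathbb R)$. For the reverse inequality, consider $\Phi=\operatorname{Re}z\cdot\min(1,P_m)$. It is the minimum of two harmonic functions, and it vanishes on $i\mathbb R$ and at infinity. By the Riesz theorem,

$$
\Phi(z)=\int\log\Big|\frac{z+p^*}{z-p}\Big|\,\frac{d\nu(p)}{2\operatorname{Re}p}
$$

for a positive measure $\nu$ on $\{P_m=1\}$. Divide by $\operatorname{Re}z$ and let $z\to i\alpha$. Fatou's lemma gives $\int|p-i\alpha|^{-2}d\nu\le1$. Letting $z\to+\infty$ gives $\nu(\mathbb H)=m(\mathbb R)$.

Cut $E_m$ into cells whose diameter is at most $\epsilon$ times their distance to $i\mathbb R$. Keep finitely many cells, move the mass of each to one of its points, and multiply by $(1-\epsilon)^2$. The result lies in the corresponding $\Delta$. Hence $\gamma(E_m)\ge m(\mathbb R)$.

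Since $|\nabla\Phi|=1$ inside $E_m$, the energy identity for Green potentials also gives

$$
\operatorname{area}E_m\le\int_{\mathbb H}|\nabla\Phi|^2=2\pi\int\frac{\Phi\,d\nu}{2\operatorname{Re}p}=\pi m(\mathbb R).
$$

It suffices to prove the two-sided bound for finite $E$. Let $m$ be optimal. On the disc belonging to $p$ we have $|z-i\alpha|\le2|p-i\alpha|$. So all the discs lie in $E_{4m}$, and $\mathcal A\le4\pi\gamma$.

For the upper bound, select disjoint discs greedily in order of decreasing radius. The disc of any $p=a+ib\in E$ meets a selected one with $a_j\ge a$. Hence $(b-b_j)^2<4aa_j$ and $|p-ib_j|^2\le5a_j^2$. The measure $\sum5a_j^2\delta_{b_j}$, summed over the selected discs, is therefore feasible. $\square$

**Remark 2.4.** The $j$-th soliton moves along $x$ with velocity $-V(p_j)$. If the $\sigma_k$ are all equal and all speeds are at least $c$, the theorem gives $-L\le2c^{-1}\sum_k\rho_k^2$ for every $N$. This constant is optimal.

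## 3. Compactness of the dark multi-solitons

Suppose that all $|p_j|\le R$. Then $\sum\nu_j\le R^2$. The sum in (6) is at most $1$, and at most $R^2/(|\alpha|-R)^2$ for $|\alpha|\ge2R$. Its integral over $\alpha$ equals $2\pi\|u\|^2$. Therefore

$$
\|u\|^2\le 3R/\pi. \tag{7}
$$

The matrix $K$ is unchanged if $p_j,v_j$ are replaced by $p_j'=1/(p_j-i\alpha_k)$ and $v_j'=p_j'v_j$. So (7) also bounds $u'=(I+K)^{-1}v'$, with $\max|p_j'|$ in place of $R$.

Evaluate $K,v,v'$ at a base point and displace this point by $\delta=(\delta_x,\delta_y,\delta_t)$. At the new point,

$$
w_1=-v^\dagger Z(I+KZ)^{-1}v,\qquad w(i\alpha_k)=1-v'^\dagger Z(I+KZ)^{-1}v,
$$

$$
Z=\operatorname{diag}\exp\big(2a_j[\delta_x+2b_j\delta_y+V(p_j)(\delta_t-\delta_y)]\big). \tag{8}
$$

Let $X=(I+K)^{-1}K$, so that $\|X\|\le1$. Then

$$
Z(I+KZ)^{-1}-(I+K)^{-1}=(I+K)^{-1}T(I+K)^{-1},\qquad T=(Z-I)\big(I+X(Z-I)\big)^{-1}.
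$$

The increments of $w_1$ and $w(i\alpha_k)$ are thus $-u^\dagger Tu$ and $-u'^\dagger Tu$.

If the $p_j$ and $p_j'$ are bounded, then $\|Z-I\|\le1/2$ for complex $\delta$ in a fixed polydisc. There $T$ is holomorphic and $\|T\|\le1$. By (7), both increments are bounded on the polydisc, independently of $N$, the phases and the base point. Cauchy's estimates, (3) and the Arzelà–Ascoli theorem now give:

**Theorem 3.1.** *Let $E\subset\mathbb H$ be bounded and at positive distance from $i\alpha_1,\dots,i\alpha_M$. Every sequence in $\mathcal D(E)$ has a subsequence that converges locally uniformly on $\mathbb R^3$ with all derivatives. Each limit is a real analytic solution of (1) with all derivatives bounded, and it satisfies*

$$
-2\gamma(E)\le L\le0,\qquad|S^{(k)}|\le\rho_k .
$$

We write $\overline{\mathcal D}(E)$ for the set of these limits.

## 4. Infinite-order dark solitons of the two-dimensional system

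### 4.1 The Riemann–Hilbert problem

For a function $\varphi$ of $s$, write $\bar\varphi(s)=\varphi(s^*)^*$. A *spectral curve* is a compact set $\Sigma\subset\mathbb C\setminus\{i\alpha_1,\dots,i\alpha_M\}$ that is a finite disjoint union of pieces of three types.

- **Type I.** An arc $\varphi(\mathcal I)\subset\mathbb H$ together with its mirror image in $i\mathbb R$. Here $\mathcal I=\mathcal I_+=[-1,1]$.
- **Type II.** An arc $\varphi(\mathcal I)$ symmetric about $i\mathbb R$. Here $\mathcal I=[-1,1]$ and $\mathcal I_+=(0,1]$.
- **Type III.** A closed curve $\varphi(\mathcal I)$ symmetric about $i\mathbb R$. Here $\mathcal I=\mathbb R\cup\{\infty\}$ and $\mathcal I_+=(0,\infty)$.

The chart $\varphi$ is holomorphic and injective near the closure of a neighbourhood $U$ of $\mathcal I$. In types II and III we require $\varphi(-s)=-\bar\varphi(s)$ and $\varphi'(0)>0$. The set $E=\Sigma\cap\mathbb H$ is the union of the arcs $\varphi(\mathcal I_+)$.

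We take $U$ to be an ellipse with foci $\pm1$ or, in type III, an annulus $r_0^{-1}<|s-i|/|s+i|<r_0$. It is chosen so thin that the closed images of different pieces, with their mirror images, are disjoint and avoid the $i\alpha_k$. In type I the closed image must lie in $\mathbb H$.

A *datum* assigns to each piece a function $q$ and a matrix $Y$. The function $q=\bar q$ is holomorphic on $U$, and odd in types II and III. The matrix is built from measures as follows.

**Type I.** Take finite positive measures $\tau_\pm$ on $[-1,1]$, possibly zero, such that

$$
m_\pm(s)=\int\frac{d\tau_\pm(r)}{s-r}\quad\text{satisfy}\quad m_+(s)m_-(s)<1\ \text{ for real }|s|>1. \tag{9}
$$

Put

$$
Y=\begin{pmatrix}1&m_+/(1-m_+m_-)\\ m_-&1/(1-m_+m_-)\end{pmatrix}.
$$

**Types II and III.** Take any probability measure $\tau$ on $\mathcal I$, and put

$$
\Lambda(s)=s+\int\frac{1-r^2}{r-s}\,d\tau(r)\quad\text{(II)},\qquad \Lambda(s)=\int\frac{1+rs}{r-s}\,d\tau(r)\quad\text{(III)}.
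$$

Then $G(s)=(\Lambda(s)-\Lambda(-s))/2s$ is a Herglotz function of $s^2$, positive for $s^2<0$. Its exponential representation can be written as $G(s)\Theta(s)\Theta(-s)=1$, where

$$
\Theta(s)=G(i)^{-1/2}\exp\Big(-\int_0^\infty\chi(r)\Big[\frac1{r+s}-\frac r{1+r^2}\Big]dr\Big),\qquad \chi(r)=\frac{\arg G(r+i0)}{\pi}\in[0,1].
$$

In type II we have $G>0$ for $s^2>1$, so $\chi$ vanishes for $r>1$. Put

$$
Y=\begin{pmatrix}\Theta(s)&\Theta(-s)\\ \Theta(s)\Lambda(s)&\Theta(-s)\Lambda(-s)\end{pmatrix}.
$$

We call $Y$ *discrete* if its measures are finitely supported and, in type III, $\tau$ has an atom at $\infty$.

To a function $w$ holomorphic off $\Sigma$ we attach $\psi=we^\xi$ and, on each piece, the row

$$
(\psi_1,\psi_2)=\big(\varrho(s)\,\psi(\varphi(s)),\ \bar\varrho(s)\,\psi(-\bar\varphi(s))\big),\qquad\varrho^2=\varphi'.
$$

In type III, $\varrho$ is single valued because a Jordan curve has turning number $\pm1$, and it has a simple zero at $\infty$. In types II and III we have $\psi_2(s)=\psi_1(-s)$, and all rows $(\psi_1,\psi_2)$ below are taken with this symmetry.

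A row on $U\setminus\mathcal I$ is *regular* if it extends holomorphically to $U$ and, in type III, vanishes at $\infty$.

**Problem P.** *Given a datum and $(x,y,t)\in\mathbb R^3$, find $w$ holomorphic on $(\mathbb C\cup\{\infty\})\setminus\Sigma$, with $w(\infty)=1$, such that $(e^{-q}\psi_1,e^{q}\psi_2)Y^{-1}$ is regular on every piece.*

Let $\mu$ be a positive measure with finitely many atoms $s_j\in\mathcal I_+$. We say that a row *obeys* $\mu$ if the following hold.

- $\psi_2$ extends to $U$ with at most simple poles at the $s_j$, and $\operatorname{Res}_{s_j}\psi_2=\mu(\{s_j\})\psi_1(s_j)$.
- In type I, $\psi_1$ extends holomorphically to $U$.
- In type III, $\psi_2(\infty)=0$.

By (4), the rows of a solution in $\mathcal D(E)$ obey, for all $(x,y,t)$, the measures with weights $\mu_j/|\varphi'(s_j)|$ at $s_j=\varphi^{-1}(p_j)$. These weights can be prescribed freely.

For $\lambda\in\mathcal I_+$, let $\omega_\lambda=s-\lambda$ in type I, and $\omega_\lambda=(s-\lambda)/(s+\lambda)$ otherwise.

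**Lemma 4.1.** *(a) Let $\mu$ have $N$ atoms, and in type I choose $n\in\{0,\dots,N\}$. There are a discrete $Y$ and at most $N$ points $\lambda_i\in\mathcal I_+$ such that, with $\omega=\prod\omega_{\lambda_i}$,*

$$
(\psi_1,\psi_2)\text{ obeys }\mu\iff(\psi_1/\omega,\ \omega\psi_2)\,Y^{-1}\text{ is regular}.
$$

*Every discrete $Y$ arises in this way.*

*(b) In type I, the $\lambda_i$ are the zeros of the monic orthogonal polynomial $\pi_n$ of $\mu$. The masses of $\tau_+$ and $\tau_-$ are $h_n$ and $1/h_{n-1}$, where $h_n=\int\pi_n^2\,d\mu$ and $h_{-1}=\infty$. In the other types, the $\lambda_i$ are the positive roots of a real-rooted monic polynomial of degree $N$ that depends continuously on the weights.*

*(c) The admissible measures form a weakly closed set in which the discrete ones are dense. Weak convergence implies locally uniform convergence of $Y^{\pm1}$ on $U\setminus\mathcal I$.*

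**Lemma 4.2.** *Problem P has at most one solution. Suppose that it is solvable along a sequence in which the measures converge weakly, the functions $q$ converge locally uniformly, and the points $(x,y,t)$ converge. Then the solutions converge, locally uniformly off $\Sigma$, to a solution of the limiting problem.*

These lemmas are proved in Appendices A and B.

### 4.2 Every datum gives a limit of dark solitons

We divide $w$ by a Blaschke product, as is done to transplant poles in [11]. Let $B_p(z)=(z-p)/(z+p^*)$ for $p\in E$. In a given chart define

$$
\eta_p(s)=\begin{cases}B_p(\varphi(s))/\omega_\lambda(s)&\text{if }p=\varphi(\lambda)\text{ lies on this piece},\\ B_p(\varphi(s))&\text{otherwise}.\end{cases}
$$

This function is holomorphic and zero-free on $U$, because the charts are injective and their images are disjoint. Since $\eta_p\bar\eta_p>0$ on $\mathcal I$, we can write $\eta_p\bar\eta_p=e^{2\kappa_p}$ with $\kappa_p=\bar\kappa_p$ holomorphic on $U$.

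The identity $B_p(-z^*)=1/B_p(z)^*$ shows that $\kappa_p$ is odd in charts of types II and III. As $p$ runs along an arc of $E$, the function $\kappa_p$ is bounded and continuously differentiable in $p$ up to the ends, uniformly on $U$. It tends to $0$ when $p$ tends to $i\mathbb R$.

Given points $\lambda_i$ on each piece, let $B$ be the product of all the factors $B_{\varphi(\lambda_i)}$. In each chart, let $\eta$ and $\kappa$ be the corresponding product of the $\eta_p$ and sum of the $\kappa_p$. If $w$ has the row $(\psi_1,\psi_2)$, then $w/B$ has the row

$$
\Big(\frac{\psi_1}{\omega\eta},\ \omega\bar\eta\,\psi_2\Big)=\frac{e^\kappa}{\eta}\Big(\frac{e^{-\kappa}\psi_1}{\omega},\ e^{\kappa}\omega\psi_2\Big). \tag{10}
$$

The scalar factor does not affect regularity. Moreover, for any function $Q$ of the same class as $q$,

$$
(\psi_1,\psi_2)\text{ obeys }\mu\iff(e^{-Q}\psi_1,e^Q\psi_2)\text{ obeys }e^{2Q}\mu. \tag{11}
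$$

Now take a datum with discrete matrices. Lemma 4.1(a) supplies a measure $\mu'$ and points $\lambda_i$ on each piece. Let $w$ belong to the multi-soliton whose rows obey $e^{-2(q+\kappa)}\mu'$. By (10) and (11), $w/B$ solves Problem P for all $(x,y,t)$.

Division by $B$ adds a constant to $w_1$ and multiplies $w(i\alpha_k)$ by a constant of modulus one. So (3), applied to $w/B$, gives an element of $\mathcal D(E)$.

An arbitrary datum is a limit of discrete ones by Lemma 4.1(c). Lemma 4.2 shows that Problem P is solvable for it and that the solutions converge. The convergence is locally uniform in $(x,y,t)$, because the lemma allows these points to vary. The fields (3) then converge as distributions, and by Theorem 3.1 with all derivatives. Their limit lies in $\overline{\mathcal D}(E)$.

### 4.3 Every limit of dark solitons comes from a datum

The weights of an arbitrary sequence of multi-solitons satisfy no bounds. We show that every multi-soliton can nevertheless be represented by a datum from one fixed compact set.

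Fix a solution in $\mathcal D(E)$ of order $N$. For a vector $(Q_j)\in\mathbb R^N$, multiply its $j$-th weight by $e^{2Q_j}$, and apply Lemma 4.1 to the new measures.

On a type I piece we must choose $n$. Let $\vartheta$ be continuous and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Put

$$
\varepsilon_n=\vartheta(h_{n-1})-\vartheta(h_n).
$$

Comparing the minimizers $\pi_{n+1}$ and $\pi_{n+2}$ with $s\pi_n$ and $(s^2-\tfrac12)\pi_n$ gives $h_{n+1}\le h_n$ and $h_{n+2}\le h_n/4$. Also $h_n=0$ when $n$ is the number of atoms. So $\varepsilon_n\ge0$, $\sum\varepsilon_n=1$, and

$$
\varepsilon_n>0\ \Rightarrow\ h_n<2,\ h_{n-1}>1;\qquad\quad\varepsilon_n\varepsilon_{n'}>0\ \Rightarrow\ |n-n'|\le2. \tag{12}
$$

Let $\lambda_i^{(n)}$ be the zeros of $\pi_n$. In each chart define

$$
Q=\sum_{\text{pieces II, III}}\ \sum_i\kappa_{\varphi(\lambda_i)}+\sum_{\text{pieces I}}\ \sum_n\varepsilon_n\sum_i\kappa_{\varphi(\lambda_i^{(n)})}.
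$$

The map $(Q_j)\mapsto(Q(s_j))$ of $\mathbb R^N$ into itself has bounded range. It is continuous by Lemma 4.1(b), since a root passing through $0$ on a piece of type II or III contributes $\kappa_p=0$. By Brouwer's theorem it has a fixed point, and from now on we use this point.

On each type I piece choose $n$ with $\varepsilon_n>0$. Form $B$ and $\kappa$ from the resulting $\lambda_i$, and put $q=Q-\kappa$. By (10), (11) and Lemma 4.1(a), $w/B$ solves Problem P for this datum. The datum has three properties.

1. All its measures have mass at most $2$, by (12).
2. If there is no type I piece, then $q=0$.
3. In general, $|q|\le C$ on $U$, where $C$ depends only on the charts.

For the third property, recall that the zeros of $\pi_n$ and $\pi_{n+1}$ interlace. Hence

$$
\Big|\sum_i\kappa_{\varphi(\lambda_i^{(n+1)})}-\sum_i\kappa_{\varphi(\lambda_i^{(n)})}\Big|\le\sup|\kappa_{\varphi(\lambda)}|+2\sup|\partial_\lambda\kappa_{\varphi(\lambda)}|.
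$$

By (12), each type I piece contributes at most twice this amount to $|q|$.

Now take a convergent sequence in $\mathcal D(E)$. Along a subsequence, the measures converge weakly, the functions $q$ converge by Montel's theorem, and the unimodular numbers $e^{i\zeta_{k0}}B(i\alpha_k)$ converge. Lemma 4.2 shows that the limit has the form (3) for the limiting datum. Together with Sect. 4.2, this proves our main result.

**Theorem 4.3.** *Let $\Sigma$ be a spectral curve and $E=\Sigma\cap\mathbb H$. For every datum and every $(x,y,t)\in\mathbb R^3$, Problem P has a unique solution $w=1+w_1/z+\cdots$. The functions*

$$
S^{(k)}=\rho_ke^{i\zeta_k}w(i\alpha_k),\qquad L=2\partial_xw_1
$$

*form a real analytic solution of (1) with $|S^{(k)}|\le\rho_k$ and $-2\gamma(E)\le L\le0$. As the datum and the constants $\zeta_{k0}$ vary, these solutions are exactly the locally uniform limits of $N$-dark soliton solutions with parameters in $E$. If $\Sigma$ has no piece of type I, the data with $q=0$ suffice.*

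**Remark 4.4.** Suppose that all pieces are of type I. For $\tau_-=0$ and $q=0$, Problem P asks that $\psi_1$ and $\psi_2-m_+\psi_1$ be holomorphic. This is the usual soliton gas, in which the sum over poles becomes an integral.

Another admissible choice is $m_+=m_-=s-\sqrt{s^2-1}$. If $(A_1,A_2)$ is the regular row, then

$$
e^{-q}\psi_1=A_1+A_2m_+,\qquad2\sqrt{s^2-1}\,e^q\psi_2=A_1+A_2/m_+ .
$$

The two right sides continue into each other across the cut. So $\psi$ is a Baker–Akhiezer function on the Schottky double of $\mathbb H\setminus E$, whose genus is the number of arcs. Finite-gap solutions of every genus thus occur among the limits.

## 5. Infinite-order dark solitons of the one-dimensional system

Let the $\alpha_k$ be distinct and $\beta_k=0$. The 1D dark solitons of [3] are the solutions (2) whose parameters lie on the dispersion curve

$$
\mathcal C=\{z:\ V(z)=2\operatorname{Im}z\}.
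$$

This curve is symmetric about $i\mathbb R$, stays away from the $i\alpha_k$, and has bounded imaginary part. For large $|\operatorname{Re}z|$ it is a graph over the real axis.

Call $\mathcal C$ *nonsingular* if the gradient of $V-2\operatorname{Im}z$ does not vanish on it. Solving the equation of $\mathcal C$ for $\rho_1^2$ exhibits it as a level set of a real rational function, and such a function has finitely many critical values. So, with the other parameters fixed, $\mathcal C$ is nonsingular for all but finitely many $\rho_1$.

The function $\operatorname{Re}z\,(V-2\operatorname{Im}z)$ is harmonic and nonconstant in $\mathbb H$. Hence $\mathcal C$ has no closed component inside $\mathbb H$. If $\mathcal C$ is nonsingular and $R$ is large, then

$$
\Sigma_R=\mathcal C\cap\{|\operatorname{Re}z|\le R\}
$$

consists of one symmetric arc and finitely many symmetric closed curves. Parametrize each proportionally to arc length, starting on $i\mathbb R$, and on the closed curves substitute $s=\tan(\theta/2)$ for the angular parameter $\theta$. Analytic continuation gives charts of types II and III. Theorems 3.1 and 4.3 now yield:

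**Theorem 5.1.** *The dark multi-solitons of the 1D $M$-component YO system with individual long-wave amplitudes $2a_j^2\le2R^2$ form a precompact family. Suppose that $\mathcal C$ is nonsingular and $R$ is sufficiently large. Then their limits are exactly the solutions (3) given by Problem P with $q=0$ and one arbitrary probability measure on each component of $\Sigma_R$.*

## 6. Bound states of infinite order

Let $M=2$, $\sigma_1=-\sigma_2$, $\alpha_1\ne\alpha_2$ and $\rho_1\ne\rho_2$. The stationary bound states of arbitrary finite order found in [3] have $V(p_j)=0$. This equation defines a circle centred on $i\mathbb R$, which is a single piece of type III. The whole family is therefore precompact, and its closure is given by Theorem 4.3 in terms of one probability measure.

More generally, (8) shows that $L$ and the $|S^{(k)}|$ translate rigidly with velocity $(c_1,c_2)$ whenever every $p_j$ satisfies

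$$
c_1+2c_2\operatorname{Im}p+(1-c_2)V(p)=0 .
$$

When this locus contains a spectral curve, there are rigidly moving patterns of every order, and Theorem 4.3 describes the limits of those with parameters on that curve. This is consistent with the bound of two solitons for moving bound states in [3], since the definition used there forces the solitons to be parallel.

## 7. Conclusions

The $N$-dark soliton solutions of the multi-component YO systems have been extended to infinite order. We obtained their exact amplitude bound, their compactness, and a description of all limits with parameters on analytic curves. In one dimension this covers all limits with bounded individual amplitudes, apart from exceptional backgrounds.

For parameters filling a planar region, and for singular dispersion curves, we have proved compactness and the amplitude bounds but not a classification. We also do not claim that different data always give different solutions.

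## Appendix A. Proof of Lemma 4.1

**Type I.** Put $C_n(s)=\int\pi_n(r)(s-r)^{-1}d\mu(r)$. A row obeys $\mu$ exactly when $(\psi_1,\psi_2-C_0\psi_1)$ is regular. This settles $n=0$, with $\tau_+=\mu$ and $\tau_-=0$.

For $n\ge1$ we use the matrix of Fokas, Its and Kitaev [16],

$$
W=\begin{pmatrix}\pi_n&C_n\\ \pi_{n-1}/h_{n-1}&C_{n-1}/h_{n-1}\end{pmatrix}.
$$

Since $C_n-\pi_nC_0$ is a polynomial, $W$ is a polynomial matrix times $\begin{pmatrix}1&C_0\\0&1\end{pmatrix}$. Its determinant is a polynomial that tends to $1$ at infinity, so it equals $1$. A row therefore obeys $\mu$ exactly when $(\psi_1,\psi_2)W^{-1}$ is regular.

The matrix $Y=W\operatorname{diag}(1/\pi_n,\pi_n)$ has the required form, with

$$
m_-=\frac{\pi_{n-1}}{h_{n-1}\pi_n},\qquad m_+=\frac{h_{n-1}C_n}{C_{n-1}}.
$$

Cut the Jacobi matrix of $\mu$ after its $n$-th row and column. By the three-term recurrence, $h_{n-1}m_-$ and $m_+/h_n$ are the diagonal resolvent entries of the two blocks at the sites next to the cut; see [17]. For $n=N$ we have $m_+=0$. So $\tau_\pm$ are positive measures on $[-1,1]$ with the stated masses. The function $1-m_+m_-=1/Y_{22}$ has no zero for real $|s|>1$ and tends to $1$, which gives (9).

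Conversely, let nonzero finitely supported $\tau_\pm$ satisfy (9), and let $|\tau_\pm|$ be their masses. Join their Jacobi matrices, that of $\tau_-$ in reversed order, by the entry $(|\tau_+||\tau_-|)^{1/2}$. The characteristic polynomial of the result is the product of those of the blocks and $1-m_+m_-$. Its spectrum thus lies in $[-1,1]$. Take for $\mu$ its spectral measure, scaled so that $h_{n-1}=1/|\tau_-|$, where $n$ is the size of the first block. If $\tau_+=0$, use the first block alone. If $\tau_-=0$, take $n=0$.

For (c), note that $m_+m_-\ne1$ off the real axis. Indeed, for $\operatorname{Im}s>0$ each nonzero factor has argument in $(-\pi,0)$. A weak limit satisfies $m_+m_-\le1$ for real $|s|>1$, and monotonicity in $|s|$ makes this strict. Closedness and continuity follow. For density, collapse each measure to its barycentres on the cells of a fine partition. By Jensen's inequality this preserves (9).

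**Types II and III.** We use the finite case of Marchenko's theorem ([8]; see also [9, Sect. 4]). Form $\psi$ as in Sect. 2.1, with real parameters $p_j=s_j>0$ and the weights of $\mu$. Let $F=\psi$ and $F_1=\psi_x$ at $x=y=t=0$. The theorem states that

$$
\frac{F_1}{F}=s+\int\frac{d\varsigma(r)}{r-s}
$$

for a finitely supported positive measure $\varsigma$, and that every such measure occurs. Moreover, all $s_j\le1$ if and only if $\varsigma$ is carried by $(-1,1)$ and $\int(1-r^2)^{-1}d\varsigma\le1$.

So the ratios $F_1/F$ with all $s_j\le1$ are exactly the discrete functions $\Lambda$ of type II. In type III, the discrete $\Lambda$ are exactly the images of arbitrary ratios $F_1/F$ under the real affine map that makes $\Lambda(i)=i$. This map multiplies $Y$ on the left by a constant invertible matrix, so we may ignore it.

Both $F$ and $F_1$ satisfy the residue conditions (4). If two functions $H_1,H_2$ satisfy them, then $H_1(s)H_2(-s)-H_1(-s)H_2(s)$ is odd and has no poles at $\pm s_j$. Comparing at infinity gives

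$$
F_1(s)F(-s)-F_1(-s)F(s)=2s. \tag{13}
$$

Hence $\psi_1=A_1F+A_2F_1$, with the even coefficients

$$
A_1=\frac{\psi_1(-s)F_1(s)-\psi_1(s)F_1(-s)}{2s},\qquad A_2=\frac{\psi_1(s)F(-s)-\psi_1(-s)F(s)}{2s}.
$$

If the row obeys $\mu$, these formulas show that $(A_1,A_2)$ is regular. Conversely, multiplication by even holomorphic functions preserves (4). In type III a regular even row is $O(s^{-2})$, so $\psi_1(\infty)=0$.

Write $F=\prod_j(s-\ell_j)/(s+s_j)$. By (13), $G(s)F(s)F(-s)=1$. Thus each $\ell_j$ is a pole of $G$ or one of the $\pm s_i$. It is therefore real, and it lies in $[-1,1]$ in type II.

Let the $\lambda_i$ be the positive $\ell_j$. Then $F/\omega$ and $\Theta$ are both rational, are positive on $(0,\infty)$, and have all zeros and poles in $(-\infty,0]$. They factorize the same function $1/G$, so they coincide. It follows that $(\psi_1/\omega,\omega\psi_2)=(A_1,A_2)Y$, which proves (a) and (b).

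For (c), closedness and density are clear. Weak convergence of $\tau$ gives locally uniform convergence of $\Lambda$ and $G$. This gives weak-$*$ convergence of $\chi$, and hence convergence of $\Theta$. Finally $\det Y=-2s$, so $Y^{-1}$ converges too. $\square$

## Appendix B. Proof of Lemma 4.2

On each piece let $U'$ be a thinner neighbourhood of the same shape as $U$. Let $\Gamma$ be its positively oriented boundary in type I, and the part of that boundary in $\operatorname{Re}s>0$ otherwise. For a row $\Psi=(\psi_1,\psi_2)$ put

$$
\mathcal J(\Psi)=\frac1{2\pi i}\int_\Gamma\psi_1\bar\psi_2\,ds .
$$

If $\Psi$ obeys $\mu$, the residue theorem gives

$$
\mathcal J(\Psi)=\sum_j\mu(\{s_j\})|\psi_1(s_j)|^2+\frac1{2\pi}\int_{U'\cap i\mathbb R}|\psi_1|^2|ds|\ \ge0,
$$

where the integral is absent in type I.

The factors $\omega^{\mp1}$ and $e^{\mp q}$ do not change $\mathcal J$. By Lemma 4.1(a), $\mathcal J(AY)\ge0$ for every discrete $Y$ and every regular row $A$, taken even in types II and III. By Lemma 4.1(c), the same holds for every $Y$. In types II and III, the regular row in Problem P is even by symmetry.

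Suppose that $w$ satisfies the conditions of Problem P, but with $w(\infty)=0$. In each chart, $ww^\#dz=\psi_1\bar\psi_2\,ds$. Also $ww^\#=O(z^{-2})$. Apply Cauchy's theorem in $\mathbb H$ with the sets $\varphi(U')$ removed. This gives

$$
\frac1{2\pi}\int_{i\mathbb R\setminus\bigcup\varphi(U')}|w|^2|dz|+\sum_{\text{pieces}}\mathcal J=0 .
$$

All terms are nonnegative, so $w$ vanishes on the set of integration. Every component of the complement of $\Sigma$ contains a segment of this set. Hence $w=0$, which proves uniqueness.

Now let $w^{(n)}$ be the solutions along a convergent sequence. Let $c_n$ be the maximum of $|w^{(n)}|$ on the curves $\varphi(\partial U')$ and their mirror images. By the maximum principle, $c_n$ bounds $|w^{(n)}|$ outside the sets $\varphi(U')$ and their mirror images. In particular $c_n\ge1$.

The regular rows are $O(c_n)$ on $\partial U'$, and hence on $U'$. Multiplying by $Y$ shows that $w^{(n)}=O(c_n)$ on compact subsets of the remaining region off $\Sigma$. So the functions $w^{(n)}/c_n$ form a normal family.

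Any subsequential limit has maximum modulus $1$ on the curves above. It satisfies the limiting regularity conditions, because the regular rows divided by $c_n$ converge on $\partial U'$ and therefore on $U'$. If $c_n\to\infty$ along a subsequence, such a limit would vanish at infinity, and hence identically. This is impossible.

Thus $c_n$ is bounded, and every subsequential limit of $w^{(n)}$ solves the limiting problem. By uniqueness, the whole sequence converges. $\square$

## References

1. Y. Ohta, K. Maruno and M. Oikawa, J. Phys. A **40**, 7659 (2007).
2. N. Yajima and M. Oikawa, Prog. Theor. Phys. **56**, 1719 (1976).
3. J. Chen, Y. Chen, B.-F. Feng and K. Maruno, arXiv:1502.02759.
4. *General mixed multi-soliton solutions to one-dimensional multicomponent Yajima–Oikawa system*, arXiv:1506.04932; *Breather to the Yajima–Oikawa system*, arXiv:1712.00945.
5. B. Dubrovin, T. Malanyuk, I. Krichever and V. Makhankov, Sov. J. Part. Nucl. **19**, 252 (1988).
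6. I. M. Krichever, Funktsional. Anal. i Prilozhen. **20**(3), 42 (1986).
7. D. S. Lundina, Teor. Funktsii Funktsional. Anal. i Prilozhen. **44** (1985).
8. V. A. Marchenko, in *What Is Integrability?*, ed. V. E. Zakharov (Springer, Berlin, 1991), p. 273.
9. I. Hur, M. McBride and C. Remling, arXiv:1401.7704.
10. C. Remling and J. Zeng, *Reflectionless Dirac operators and canonical systems*, preprint (2024).
11. S. Dyachenko, D. Zakharov and V. Zakharov, Physica D **333**, 148 (2016); P. V. Nabelek, arXiv:1907.09667.
12. M. Bertola, D.-S. Wang, P. Yan and D. Zhu, arXiv:2605.18651; D. Yan, X. Geng and M. Chen, arXiv:2606.22438.
13. P. V. Nabelek, arXiv:2008.13237.
14. A. A. Sukhorukov and N. N. Akhmediev, arXiv:nlin/0103026.
15. S. Lalley, G. Lawler and H. Narayanan, Electron. Commun. Probab. **14**, 566 (2009).
16. A. S. Fokas, A. R. Its and A. V. Kitaev, Commun. Math. Phys. **147**, 395 (1992).
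17. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, Providence, 2000).
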